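\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\begin{center}
{\Large\bf Factorized separation of variables for $gl(n)$ lattices\\[4pt] and the inverse problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the inverse problem of separation of variables, in factorized form, for the twisted $gl(n)$ Heisenberg lattice with any $n$. The $N$ sites carry arbitrary spins and inhomogeneities, subject to one inequality which holds whenever $N\ge n-2$ or one site carries a regular orbit. The passage from Sklyanin's variables to the local variables is written as a chain of birational canonical transformations. Each has a generating function in closed form, free of auxiliary variables. For fixed $n$ the length of the chain is linear in $N$. This extends the factorized separation chain of Kuznetsov, and that of Mukherjee, Ghose Choudhury and Roy Chowdhury, from $2\times2$ Lax matrices to all ranks.
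\end{abstract}

\section{Introduction}

An integrable lattice has two natural sets of canonical variables. The local variables define the model. The separation variables, which are points of its spectral curve, reduce the motion to quadratures [1]. For the $gl(n)$ Heisenberg lattice the second set was constructed by Sklyanin [2] when $n=3$, and by Scott [3] and Gekhtman [4] in general. The inverse problem is to return from the separation variables to the local ones, and to describe this return as a canonical transformation.

For $2\times2$ Lax matrices Kuznetsov [5] factorized the inverse map into simple canonical maps with explicit generating functions. Mukherjee, Ghose Choudhury and Roy Chowdhury [6] applied his method to the periodic lattice of zero spins, and gave a generating function when the inhomogeneities vanish. Both papers use the fact that the separated coordinates are the zeros of a single matrix entry. This fails for $n\ge3$.

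Several related results are known in higher rank. Separation maps are birational and symplectic in the geometric setting of [7], and the spectral map of dimer models has an explicit rational inverse [8]. In the quantum theory, eigenfunctions of Sklyanin's operator have been constructed iteratively for $SL(3,\C)$ [9], and through Gelfand--Tsetlin patterns for finite-dimensional $gl(n)$ chains [10]. To our knowledge, a factorized separation chain with explicit generating functions has not been given for the classical lattice with $n\ge3$.

Here we construct such a chain for every $n$. Our intermediate coordinates are the zeros of principal minors, as in Gerasimov, Kharchev, Lebedev and Oblezin [11]. Matrix multiplication on the corresponding spaces is known to be birational and Poisson [12, 13, 14]; we resolve it into steps of Kuznetsov's type. The main new ingredient is a way of lowering the rank. We delete one row of the monodromy matrix and carry auxiliary Lax factors from one side of the resulting rectangular matrix to the other, in the manner of a B\"acklund transformation [15]. The separation variables do not move, but the first row and column become trivial and can be removed.

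Section 2 defines the model. Section 3 introduces the separation variables and the intermediate coordinates. Section 4 states and proves the factorization, and recovers the model of [6] with arbitrary inhomogeneities. Section 5 records the limits of the result.

\section{Formulation}

Fix $n\ge2$. A \emph{site} is specified by a splitting $n=n_1+\dots+n_\kappa$ into $\kappa\ge2$ blocks and by complex numbers $c_1,\dots,c_\kappa$, not necessarily distinct. Its Lax operator is
\begin{equation}\label{site}
l(u)=g\,(u-D-U)\,g^{-1},\qquad D=\diag(c_11_{n_1},\dots,c_\kappa1_{n_\kappa}),
\end{equation}
where $g$ is block lower unitriangular and $U$ is strictly block upper triangular. The local coordinates $q$ are the free entries of $g$. The momenta $p$ are defined by
\begin{equation}\label{vartheta}
\vartheta=\tr(Ug^{-1}\dd g)=\sum p\,\dd q .
\end{equation}
This is the usual canonical parametrization of a coadjoint orbit of $gl(n)$. Regular orbits have $\kappa=n$, and Grassmannian magnets have $\kappa=2$. For $n=2$ and $c_1=c_2=c$ we obtain the operator of [6],
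\[
l(u)=\begin{pmatrix}u-c+qp&-p\\ q^2p&u-c-qp\end{pmatrix}.
\]

Take $N$ sites, each with its own parameters, and form the monodromy matrix
\[
T(u)=l_1(u)\,l_2(u)\cdots l_N(u).
\]
The polynomial $\det T(u)$ does not depend on $(q,p)$. Let $\cN$ be the number of degrees of freedom. All variables are complex.

The minors of $T$ may have fixed factors. Put
\begin{equation}\label{eps}
\varepsilon_k=\prod_{\rm sites}\ \prod_{i:\ n_i>n-k}(u-c_i),\qquad
\Phi_k=\varepsilon_1\cdots\varepsilon_k,\qquad d_k=kN-\deg\Phi_k .
\end{equation}
Then $\varepsilon_k$ divides $\varepsilon_{k+1}$, and $\Phi_k$ divides every $k\times k$ minor of $T$. Indeed, $u-D-U$ is a product of constant matrices and of the $\kappa$ matrices $\diag(1,(u-c_i)1_{n_i},1)$, so the Cauchy--Binet formula applies. Counting degrees gives $d_1+\dots+d_{n-1}=\cN$ and $d_{n-1}=\sum_j(\kappa_j-1)$, where $\kappa_j$ is the number of blocks at site $j$.

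We assume throughout that
\begin{equation}\label{hyp}
\sum_{j=1}^N(\kappa_j-1)\ \ge\ n-2 .
\end{equation}
This is automatic if $N\ge n-2$ or if one site is regular. The sequence $d_k$ is concave and $d_0=0$. Hence \eqref{hyp} gives $d_k\ge k(n-2)/(n-1)$, and so
\begin{equation}\label{dk}
d_k\ge k-1,\qquad k=1,\dots,n-1 .
\end{equation}

\section{Spectral curve and separation representation}

Let $K$ be a constant invertible twist matrix with a cyclic vector $\alpha$. The spectral curve is $\det(z-T(u)K)=0$. Following [1], the \emph{separation points} are the points $(u,z)$ at which
\[
\psi\,T(u)K=z\psi,\qquad \psi\alpha=0
\]
for some row $\psi\ne0$. We discard points lying over the fixed zeros of $\det T$, and write $z=e^{-v}$.

There is a unique row $\psi_1$ with $\psi_1K^{1-j}\alpha=\delta_{jn}$ for $j=1,\dots,n$, and the rows $\psi_1K^{1-j}$ form a basis. We write all matrices, including \eqref{site}, in this basis. Then $\alpha$ is the last unit vector, and the first $n-1$ rows of $K^{-1}$ form the matrix $I^+=(0\,|\,1_{n-1})$.

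For any $r\times(r+1)$ polynomial matrix $X$, with $I^+=(0\,|\,1_r)$, define
\begin{equation}\label{Z}
Z(X)=\{(u,z):\ \det T(u)\neq0,\ \ \operatorname{rank}\,(X(u)-zI^+)<r\}.
\end{equation}
The set of separation points is $Z(X)$, where $X$ consists of the first $n-1$ rows of $T$. We shall change both $X$ and $r$ while keeping $Z(X)$ fixed, so we need coordinates on a family of such matrices.

For any matrix let $A_k$ be its leading $k\times k$ minor, with $A_0=1$. Let $B_k$ be the minor obtained from $A_k$ by using column $k+1$ in place of column $k$. Let $\bar B_k$ be the one obtained by using row $k+1$ in place of row $k$. The Desnanot--Jacobi identity gives
\begin{equation}\label{jacobi}
B_k\bar B_k\equiv-A_{k-1}A_{k+1}\pmod{A_k}.
\end{equation}
We write the Gauss decomposition as $X=FHE$. Here $F$ is lower unitriangular, $H$ is diagonal with $H_k=A_k/A_{k-1}$, and $E$ is upper unitriangular of the same shape as $X$.

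Now let $d_1,\dots,d_r\ge0$ be any integers. Let $\varepsilon_1|\varepsilon_2|\cdots|\varepsilon_r$ be any monic polynomials whose zeros are zeros of $\det T$, and put $\Phi_k=\varepsilon_1\cdots\varepsilon_k$. Denote by $\cX(d,\varepsilon)$ the set of $r\times(r+1)$ polynomial matrices such that
\begin{itemize}
\item[(i)] $\Phi_k$ divides all $k\times k$ minors;
\item[(ii)] $a_k=A_k/\Phi_k$ is monic of degree $d_k$;
\item[(iii)] the off-diagonal entries of $F$ and $E$ vanish at $u=\infty$.
\end{itemize}
Since $T=u^N(1+O(u^{-1}))$, its first $n-1$ rows belong to this set for the values \eqref{eps}.

Put $a_0=1$, $b_k=B_k/\Phi_k$ and $\bar b_k=\bar B_k/\Phi_k$. As $E_{k,k+1}=b_k/a_k$, we have $\deg b_k<d_k$. We call $(a_k,b_k)_{k=1}^r$ the \emph{data} of $X$, and $k$ the \emph{level}. All collections of polynomials with these degree conditions form a space $\cC(d)$ of dimension $2\sum d_k$. The data are \emph{regular} if $a_1\cdots a_r$ has simple zeros and is coprime to $\det T$, and each $b_k$ is coprime to $a_k$. The following is a rectangular version of a known parametrization [11, 12].

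\begin{lemma}\label{chart}
Every regular point of $\cC(d)$ is the data of exactly one $X\in\cX(d,\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\cO=\C[u,1/\det T]$. Let $\cM$ consist of the rational functions which vanish at infinity and are regular at the zeros of $\det T$. By partial fractions, $\C(u)=\cO\oplus\cM$.

A matrix with $A_k=\Phi_ka_k$ lies in $\cX(d,\varepsilon)$ if and only if its entries lie in $\cO$ and the off-diagonal entries of $F,E$ lie in $\cM$. Necessity holds because each such entry is a $k\times k$ minor divided by $A_k$. Conversely, near a zero of $\det T$ the factors $F,E$ are then regular and $H_k$ is $\varepsilon_k$ times a unit. So $X$ is regular there and satisfies (i).

Start from the $1\times1$ block $G_1=A_1$. Suppose the leading block $G_k$ has been found, and look for
\[
G_{k+1}=\begin{pmatrix}G_k&\xi\\ \eta&\delta\end{pmatrix}.
\]
The condition on the new column of $E$ is $G_k^{-1}\xi\in\cM^k$. Each class in $\cO^k/G_k\cO^k$ contains exactly one such $\xi$. The map $\xi\mapsto B_k=A_k\,(G_k^{-1}\xi)_k$ induces an $\cO$-linear map
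\[
\cO^k/G_k\cO^k\longrightarrow\cO/(a_k).
\]
It is onto, because the last unit vector goes to the invertible element $A_{k-1}$. Both spaces have dimension $d_k$, so it is bijective. Take $\xi$ in the class which maps to $\Phi_kb_k$. Then $B_k/A_k-b_k/a_k\in\cO\cap\cM=0$. Thus $\xi$ exists and is unique. For $k=r$ this completes $X$.

For $k<r$, equation \eqref{jacobi} prescribes $\bar B_k$ modulo $a_k$, and the transposed argument determines $\eta$. By \eqref{jacobi} again, the value of $\det G_{k+1}$ at $\delta=0$ is congruent to $\Phi_{k+1}a_{k+1}$ modulo $a_k$. The coefficient of $\delta$ in $\det G_{k+1}$ is $A_k$, so exactly one $\delta\in\cO$ gives the required determinant.
\end{proof}

We use the zeros $x$ of the $a_k$ as coordinates on $\cC(d)$, with the Liouville form
\begin{equation}\label{theta}
\theta=\sum_{k=1}^r\ \sum_{a_k(x)=0}\log w(x)\,\dd x,\qquad w(x)=\frac{b_k(x)}{a_{k-1}(x)} .
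\end{equation}
Logarithms are understood modulo $2\pi i$. For monic polynomials $a,a'$ let $\sigma(a)$ be the sum of the zeros of $a$, and put
\[
\br{a}{a'}=\sum_{a(x)=0}\ \sum_{a'(x')=0}\Omega(x-x'),\qquad \Omega(x)=x\log x-x .
\]
Then
\begin{equation}\label{dbr}
\dd\br{a}{a'}=\sum_x\log a'(x)\,\dd x-\sum_{x'}\log\big((-1)^{\deg a}a(x')\big)\,\dd x' .
\end{equation}

For operations on rows it is better to use $\bar b_k$ in place of $b_k$ at the levels $k<r$, with the form
\begin{equation}\label{thetabar}
\bar\theta=-\sum_{k<r}\ \sum_{a_k(x)=0}\log\frac{\bar b_k(x)}{a_{k-1}(x)}\,\dd x+\sum_{a_r(x)=0}\log b_r(x)\,\dd x .
\end{equation}
Put $\chi_k=\varepsilon_{k+1}/\varepsilon_k$. By \eqref{jacobi}, $b_k\bar b_k=-\chi_ka_{k-1}a_{k+1}$ at the zeros of $a_k$. So this change of momenta is birational, and \eqref{dbr} gives
\begin{equation}\label{Gamma}
\theta-\bar\theta=\dd\sum_{k<r}\Big(\br{a_k}{\chi_ka_{k+1}}+i\pi\sigma(a_k)+i\pi d_k\,\sigma(a_{k+1})\Big).
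\end{equation}

\section{Factorized separation}

\subsection{The elementary steps and their generating functions}

Our intermediate phase spaces are products of a space $\cC(d)$ with some canonical pairs. A pair $(t,P)$ contributes $P\,\dd\log t$ to the Liouville form. We use four kinds of \emph{elementary steps}, together with their inverses.

\medskip\noindent
(T) The \emph{Toda step} at level $k$ absorbs a pair $(t,P)$ and raises $d_k$ by one:
\[
a_k'=(u-P)a_k+\tau b_k,\qquad \tau=t .
\]
(R) The \emph{rotation} at level $k$ keeps $t$ and all degrees:
\[
a_k'=a_k+\tau b_k,\qquad \tau=-t,\qquad P'=P-\Delta .
\]
Here and below $\Delta=\sigma(a_k')-\sigma(a_k)$, so that $\Delta=P$ in (T). In both steps
\begin{equation}\label{newb}
b_k'\equiv-a_k/\tau\pmod{a_k'},\qquad b_j'\equiv b_j\,a_k'/a_k\pmod{a_j}\quad(j=k\pm1),
\end{equation}
and the remaining data are unchanged.

Both maps are birational. In (T) we have $b_k'=-a_k/t$, which determines $t$ and $a_k$; division of $a_k'$ by $a_k$ then gives $P$ and $b_k$. In (R) we have $b_k'=b_k$. They share the generating function
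\begin{equation}\label{W}
\boxed{\begin{aligned}
W={}&\br{a_{k-1}}{a_k'}-\br{a_{k-1}}{a_k}-\br{a_k}{a_k'}-\big(\sigma(a_k')-\sigma(a_k)\big)\log\tau\\
&+i\pi(d_k+d_{k-1}+1)\,\sigma(a_k')+i\pi d_{k-1}\,\sigma(a_k).
\end{aligned}}
\end{equation}
To check this, let $x,x',x^-$ denote zeros of $a_k,a_k',a_{k-1}$. The definitions and \eqref{dbr} give
\begin{align*}
w(x)&=\frac{a_k'(x)}{\tau\,a_{k-1}(x)}=e^{-\partial W/\partial x},&
w'(x')&=-\frac{a_k(x')}{\tau\,a_{k-1}(x')}=e^{\partial W/\partial x'},\\
\frac{w'(x^-)}{w(x^-)}&=\frac{a_k'(x^-)}{a_k(x^-)}=e^{\partial W/\partial x^-},&
\Delta&=-t\,\frac{\partial W}{\partial t}.
\end{align*}
All other momenta, including those at level $k+1$, are unchanged. Hence the Liouville form changes by $\dd W$. Conversely, these equations determine the step by interpolation.

\medskip\noindent
(S) A \emph{shift} keeps all coordinates and adds an explicit differential to the Liouville form. We need only \eqref{Gamma}, the differentials $\dd\br{a_k}{\varepsilon}$ with $\varepsilon$ a fixed polynomial, and $c\,\dd\log t$ with $c$ constant.

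\medskip\noindent
(L) A \emph{local step} acts on the variables of one Lax factor. It is either a birational point transformation $q=q(t)$, with generating function $\sum p\,q(t)$, or the exchange of coordinates and momenta, with a bilinear generating function.

\begin{theorem}
Let $n\ge2$, let $K$ be invertible with cyclic vector $\alpha$, and assume \eqref{hyp}. For generic $(q,p)$ there are exactly $\cN$ separation points $(u_i,e^{-v_i})$, and the $u_i$ are distinct. The map $\cS$ from $(q,p)$ to this unordered set of points is a composition of $O(n\cN)$ elementary steps, each between spaces of dimension $2\cN$. In particular $\cS$ is birational,
\[
\sum\dd p\wedge\dd q=\sum_i\dd v_i\wedge\dd u_i ,
\]
and $\cS^{-1}$ is the chain of the inverse steps, taken in the opposite order.
\end{theorem}

The proof, in Sections 4.2--4.4, lists the steps explicitly.

\subsection{Attaching one Lax factor}

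Call an $(s-1)\times s$ polynomial matrix $G$ \emph{admissible} if the $k\times k$ minors in its first $k$ rows are divisible by a given monic $\Phi_k$, whose zeros are zeros of $\det T$, and if $a_k=A_k/\Phi_k$ is monic. Its data are $(a_k,\ b_k\bmod a_k)$. They are unchanged when $G$ is multiplied on the right by an upper unitriangular polynomial matrix.

\begin{lemma}\label{step}
Let $G$ be admissible with regular data.

(a) Let $M$ differ from the identity only in a block $\left(\begin{smallmatrix}f&*\\ \tau&*\end{smallmatrix}\right)\in SL_2(\C[u])$ at positions $k,k+1$, with $\tau\ne0$ independent of $u$. If $a_k'=fa_k+\tau b_k$ is monic of degree $d_k+1$, the data of $GM$ are given by (T) with $P=\Delta$. If it is monic of degree $d_k$, they are given by (R).

(b) Multiply the last $\lambda<s$ columns of $G$ by $u-c$, where $\det T(c)=0$, and multiply $\Phi_k$ by $(u-c)^{\max(k-s+\lambda,0)}$. The result is admissible, and its data are given by the shift $\dd\br{a_{s-\lambda}}{u-c}$.
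\end{lemma}

\begin{proof}
(a) Among the leading minors only $A_k$ changes. After $b_k$ is reduced modulo $a_k$, the degree condition forces $f=u-\Delta$ or $f=1$. Inverting the block gives $a_k\equiv-\tau b_k'\pmod{a_k'}$.

Let $j=k\pm1$ and $a_j(x)=0$. If $j=s-1$, border $G$ by a constant last row such that $A_s(x)\ne0$; this is possible since $B_{s-1}(x)\ne0$. By \eqref{jacobi}, $B_j(x)\bar B_j(x)=-A_{j-1}(x)A_{j+1}(x)\ne0$. The minor $\bar B_j$ contains both or neither of the columns $k,k+1$, so it does not change. Hence $B_j(x)$ is multiplied by $a_k'(x)/a_k(x)$. The other $B_j$ with $j\ne k$ also contain both or neither of these columns. This proves \eqref{newb}.

(b) Count the multiplied columns in each minor. All $a_k$ and $b_k$ are unchanged, except that $b_{s-\lambda}$ is multiplied by $u-c$.
\end{proof}

We shall attach $s\times s$ factors $h$ of two kinds. The first is a site \eqref{site} of size $s$. The second is the vector form of the Lax operator of the discrete self-trapping (DST) model,
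\begin{equation}\label{dst}
h=V_*\begin{pmatrix}1&0\\-\gamma&1_{s-1}\end{pmatrix},\qquad
V_*=\begin{pmatrix}u-c&-\beta\\0&1_{s-1}\end{pmatrix},\qquad \vartheta=\beta\,\dd\gamma ,
\end{equation}
with $\beta$ a row and $\gamma$ a column. We regard it as having two blocks, of sizes $1$ and $s-1$, with $c_1=c$. The numbers $c_i$ will always be zeros of $\det T$.

Label the positions $1,\dots,s$ by the numbers of their blocks. For $i=\kappa-1,\dots,1$ in turn, move each label $i$, starting with the rightmost, past all larger labels by adjacent transpositions. Suppose that the $\mu$-th transposition acts at positions $k_\mu,k_\mu+1$, and let $c(\mu)=c_i$ for the label $i$ that it moves to the right. Let $y_k(t)$ be the identity matrix with $t$ inserted at position $(k+1,k)$, and put
\[
y=y_{k_1}(t_1)\cdots y_{k_\ell}(t_\ell).
\]
Here $\ell$ is the number of degrees of freedom of $h$. We write
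\begin{equation}\label{gVy}
h=g_0\,V_0\,y
\end{equation}
with $V_0$ upper triangular, as follows.

For a site, the word $k_\ell\dots k_1$ is reduced and represents the open Schubert cell of the partial flag variety. By the standard Bott--Samelson parametrization, the equation $y^{-1}=g\pi$, with $\pi$ block diagonal, defines a birational map $t\mapsto g$. The matrix $\pi$ commutes with $D$, and replacing $(g,U)$ by $(g\pi,\pi^{-1}U\pi)$ changes neither $h$ nor $\vartheta$. After this replacement, \eqref{gVy} holds with $g_0=y^{-1}$ and $V_0=u-D-U$.

For \eqref{dst} we have $y=y_1(t_1)\cdots y_{s-1}(t_{s-1})$. Take
\[
\gamma_i=(-1)^it_1\cdots t_i,\qquad g_0=\big(y_2(t_2)\cdots y_{s-1}(t_{s-1})\big)^{-1},\qquad V_0=g_0^{-1}V_*g_0 .
\]
Then $g_0y=\left(\begin{smallmatrix}1&0\\-\gamma&1\end{smallmatrix}\right)$, and $V_0$ has the same shape as $V_*$.

In both cases define momenta $P_\mu$ by
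\begin{equation}\label{P}
\sum_\mu P_\mu\,\dd\log t_\mu=-\vartheta+\sum_\mu c(\mu)\,\dd\log t_\mu .
\end{equation}
This is a local step followed by a shift.

\begin{proposition}\label{attach}
Let $G$ be admissible of size $(s-1)\times s$, and let the off-diagonal entries of its Gauss factor $E$ vanish at infinity. For generic data and generic $h$, the data of $Gh$ are obtained from those of $G$ and the pairs $(t_\mu,P_\mu)$ by the following $O(\ell)$ steps.
\begin{enumerate}
\item For each factor $y_{k_\mu}(-t_\mu)$ of $g_0$, from left to right, apply (R) at level $k_\mu$ with the pair $(t_\mu,P_\mu)$.
\item For $\mu=1,\dots,\ell$ apply (T) at level $k_\mu$ with the updated $\mu$-th pair. Whenever the labels $i$ have all reached the right end, apply the shift $\dd\br{a_{s-n_i}}{u-c_i}$. For $i=\kappa$ this shift precedes the Toda steps; it is omitted for the factor \eqref{dst}.
\end{enumerate}
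The chain takes $\theta-\vartheta$ to $\theta$, up to the differentials of the generating functions. If $G$ has size $s\times(s+1)$, the same holds for $G\,\diag(1,h)$ with all levels raised by one.
\end{proposition}

\begin{proof}
\emph{Rotations.} Complete $E$ by the row $(0,\dots,0,1)$ and write $E=1+\Xi(G)u^{-1}+O(u^{-2})$. For constant lower unitriangular $g$ we have $Eg=g\,(g^{-1}Eg)$. So $Gg$ again satisfies the condition at infinity, and $\Xi(Gg)$ is the strictly upper part of $g^{-1}\Xi(G)g$. Consequently
\[
\rho(G;g)=-\tr\big(\Xi(G)\,\dd g\,g^{-1}\big)\quad\text{satisfies}\quad \rho(G;gg')=\rho(G;g)+\rho(Gg;g').
\]
Multiplication by $y_k(\tau)$ replaces $A_k$ by $A_k+\tau B_k$. This is monic of the same degree, and the sum of its zeros changes by $\Delta=-\tau\,\Xi_{k,k+1}$. Thus $\Delta\,\dd\log\tau=\rho(G;y_k(\tau))$. By Lemma \ref{step}(a), the passage from $G$ to $Gg_0$ consists of the stated rotations, and their increments satisfy
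\begin{equation}\label{rot}
\sum_\mu\Delta^{\rm R}_\mu\,\dd\log t_\mu=\rho(G;g_0).
\end{equation}

\emph{Toda steps.} The matrix $Gg_0V_0$ also satisfies the condition at infinity. For a site, multiplying the triangular factors gives
\[
\Xi(Gg_0V_0)=\Xi(Gg_0)-U .
\]
For \eqref{dst} we have $Gg_0V_0=GV_*g_0$, and $\Xi(GV_*)$ is $\Xi(G)$ with its first row replaced by $(0,-\beta)$.

Now multiply by the factors of $y$ one at a time. We keep the product in the form $\hat GV$, where $\hat G$ is admissible and $V$ is an upper triangular polynomial matrix. Initially $\hat G=Gg_0$ and $V=V_0$. While the labels $i$ are moving, the diagonal entries of $V$ will be $u-c_i$ at these labels and $1$ at all larger labels. Put $c=c(\mu)$, $t=t_\mu$, $k=k_\mu$ and $\omega=V_{k,k+1}$. The identity
\[
\begin{pmatrix}u-c&\omega\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}
=\begin{pmatrix}u-c+t\omega&-1/t\\t&0\end{pmatrix}\begin{pmatrix}1&1/t\\0&u-c\end{pmatrix}
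\]
gives $Vy_k(t)=MV'$. Here $M$ is as in Lemma \ref{step}(a), and $V'$ is upper triangular with two diagonal entries exchanged.

The minor $A_k$ of the full product stays monic of the same degree, while $V_{11}\cdots V_{kk}$ loses the factor $u-c$. Hence $\hat G\mapsto\hat GM$ is a Toda step. Its increment $\Delta^{\rm T}_\mu$ exceeds that of the full product by $c(\mu)$. Therefore
\begin{equation}\label{toda}
\sum_\mu\Delta^{\rm T}_\mu\,\dd\log t_\mu=\rho(Gg_0V_0;y)+\sum_\mu c(\mu)\,\dd\log t_\mu .
\end{equation}

\emph{Shifts.} Consider the lower right corner of $V$ formed by the labels $\ge i$. Before the labels $i$ move, its diagonal blocks are $(u-c_i)1_{n_i}$ and a unitriangular matrix. So it has corank $n_i$ at $u=c_i$. The moves multiply this corner by unimodular matrices and preserve the corank. At the end all its diagonal entries except the last $n_i$ equal $1$. Hence the last $n_i$ rows of $V$ vanish at $c_i$. We transfer their factor $u-c_i$ to the last columns of $\hat G$, which is the shift of Lemma \ref{step}(b). The diagonal of $V$ now has the form required for the labels $i-1$. After the last shift $V$ is unitriangular, so $Gh$ and $\hat G$ have the same data.

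\emph{Momenta.} It remains to show that $\Delta^{\rm T}_\mu=P_\mu-\Delta^{\rm R}_\mu$. By \eqref{P}, \eqref{rot} and \eqref{toda}, this amounts to
\[
\rho(G;g_0)+\rho(Gg_0V_0;y)=-\vartheta .
\]
For a site $g_0y=1$, and the left side is $\rho(G;g_0y)+\tr(U\,\dd y\,y^{-1})=-\tr(Ug_0^{-1}\dd g_0)$. For \eqref{dst} the first column of $\dd g_0\,g_0^{-1}$ is zero, so $\rho(G;g_0)=\rho(GV_*;g_0)$. The left side is then $\rho(GV_*;g_0y)=-\beta\,\dd\gamma$.

Every step is birational, so for generic input all intermediate data are regular, as Lemma \ref{step} requires. For $\diag(1,h)$, apply the same argument to $E$ with its first row and column removed.
\end{proof}

\subsection{Carrying a factor across the matrix}

Let $r\ge2$ and fix a zero $c$ of $\det T$. We use auxiliary $r\times r$ factors $h$ with $\det h=(u-c)^\nu$, for two values of $\nu$:
\begin{itemize}
\item $\nu=1$: the factor \eqref{dst};
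\item $\nu=r$: the site $h=u-c-Q$, $Q=gUg^{-1}$, with $r$ blocks of size one.
\end{itemize}
For $r=2$ the second is the Lax operator of [6].

In both cases $h^{\mathsf T}$ is a factor of the same kind, and $h\mapsto h^{\mathsf T}$ is a local step. For $\nu=1$ it exchanges $\beta$ and $\gamma$, so $\vartheta(h^{\mathsf T})=\dd(\beta\gamma)-\vartheta(h)$. For $\nu=r$, let $J$ be the antidiagonal permutation matrix and write $(g^{\mathsf T})^{-1}J=g'B$, with $g'$ lower unitriangular and $B$ upper triangular. The map $g\mapsto g'$ sends a flag to its annihilator, so it is birational. We have $Q^{\mathsf T}=g'U'g'^{-1}$ with $U'$ strictly upper triangular. Since $\tr(U'\dd B\,B^{-1})=0$,
\[
\vartheta(h^{\mathsf T})=\tr\big(Q^{\mathsf T}\,\dd((g^{\mathsf T})^{-1})\,g^{\mathsf T}\big)=-\tr(Q\,\dd g\,g^{-1})=-\vartheta(h).
\]

For $X\in\cX(d,\varepsilon)$ let $m_k=\deg A_k-\deg A_{k-1}$, so that $H_k\sim u^{m_k}$ at infinity. Put $\hat h=\diag(1,h)$.

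\begin{proposition}\label{transfer}
Let $\tilde X\in\cX(\tilde d,\tilde\varepsilon)$ satisfy $\tilde m_2\ge\dots\ge\tilde m_r$. After polynomial multiples of the first column are added to the other columns,
\[
\tilde X\hat h\in\cX(d^R,\tilde\varepsilon),\qquad h\tilde X\in\cX(d^L,\varepsilon^L),\qquad Z(\tilde X\hat h)=Z(h\tilde X).
\]
Here
\[
d_k^R=\tilde d_k+\min(k-1,\nu),\qquad d^L_k=\tilde d_k+\min(k,\nu)\quad(k<r),\qquad d^L_r=\tilde d_r,
\]
and $\varepsilon^L$ differs from $\tilde\varepsilon$ only in $\varepsilon_r^L=(u-c)^\nu\tilde\varepsilon_r$. The maps $\cR$ and $\cL$ which send $h$ and the data of $\tilde X$ to the data of $\tilde X\hat h$ and of $h\tilde X$ are chains of elementary steps. Both take $\theta-\vartheta(h)$ to $\theta$, up to exact forms.
\end{proposition}

\begin{proof}
Since $hI^+=I^+\hat h$, we have
\[
h\,(\tilde X\hat h-zI^+)=(h\tilde X-zI^+)\,\hat h .
\]
As $h$ is invertible for $u\ne c$, the two sets $Z$ agree. The column operations in the statement fix $I^+$, whose first column is zero, so they preserve $Z$. They also preserve the data.

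Condition (i) follows from the Cauchy--Binet formula. For (ii) and (iii), call a matrix \emph{normal} if it tends to $1$, or to $(1\,|\,0)$, at infinity. The Gauss factors of a normal matrix are normal. If $H$ is diagonal with non-increasing degrees, and $F,E$ are normal lower and upper unitriangular matrices, then $HFH^{-1}$ and $H^{-1}EH$ are normal. The factor $h$ has normal triangular Gauss factors, with $H_k\sim u$ for $k\le\nu$ and $H_k\sim1$ for $k>\nu$. By the preceding remarks, the product of $h$ with a normal matrix on either side has the same properties.

Write $\tilde X=\tilde F\tilde H\tilde E$ with $\tilde E=\left(\begin{smallmatrix}1&e\\0&E_*\end{smallmatrix}\right)$. Take the Gauss decompositions $E_*h=F'H'E'$ and $h\tilde F=F''H''E''$. Then
\begin{align*}
\tilde X\hat h&=\big(\tilde F\,\tilde H\diag(1,F')\tilde H^{-1}\big)\cdot\big(\tilde H\diag(1,H')\big)\cdot\begin{pmatrix}1&eh\\0&E'\end{pmatrix},\\
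h\tilde X&=F''\cdot\big(H''\tilde H\big)\cdot\big(\tilde H^{-1}E''\tilde H\,\tilde E\big).
\end{align*}
The middle factors give (ii) with the stated degrees. Since $\tilde m_2\ge\dots\ge\tilde m_r$, the outer factors are normal, except possibly for the first row of the upper one. The permitted column operations add arbitrary polynomials to the off-diagonal entries of that row and change no other entry of the Gauss factors. This gives (iii).

Proposition \ref{attach} factorizes $\cR$. To factorize $\cL$, first pass from $\theta$ to $\bar\theta$ by \eqref{Gamma}, and from $h$ to $h^{\mathsf T}$. The Liouville form becomes $\bar\theta+\vartheta(h^{\mathsf T})$. Next apply Proposition \ref{attach}, with the factor $h^{\mathsf T}$, to the transpose of the first $r-1$ columns of $\tilde X$. Its data are $(a_k,\bar b_k)_{k<r}$. By \eqref{thetabar}, the Liouville form and the generating functions here carry an overall minus sign. The pair $(a_r,b_r)$ does not change, because $A_r$, $B_r$ and $\Phi_r$ are all multiplied by $\det h$. Finally return to $\theta$ by \eqref{Gamma}.
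\end{proof}

The maps $\cR$ and $\cL$ are birational. Given $X\in\cX(d^R,\tilde\varepsilon)$ with generic data, apply $\cR^{-1}$ and construct $\tilde X$ by Lemma \ref{chart}. By the uniqueness in that lemma, $X$ equals $\tilde X\hat h$ up to the column operations. The same argument applies to $\cL$. For matrices with $m_2\ge\dots\ge m_r$ we thus obtain two moves. Each preserves $Z(X)$ and acts on the data by a chain of elementary steps.

\medskip\noindent
\textbf{Move I} is $\cL\circ\cR^{-1}$ with $\nu=r$. It requires $d_k\ge k-1$ for all $k$, and takes $O(r^2)$ steps. It gives
\[
(d_1,\dots,d_r)\mapsto(d_1+1,\dots,d_{r-1}+1,\ d_r-r+1),\qquad\varepsilon_r\mapsto(u-c)^r\varepsilon_r .
\]
Here $\tilde m_k=m_k-1$ for $k\ge2$, and the final $m_2,\dots,m_r$ equal the initial ones.

\medskip\noindent
\textbf{Move II} is $\cR\circ\cL^{-1}$ with $\nu=1$. It requires $d_k\ge1$ for $k<r$ and $(u-c)\varepsilon_{r-1}\,|\,\varepsilon_r$, and takes $O(r)$ steps. It gives
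\[
(d_1,\dots,d_r)\mapsto(d_1-1,\ d_2,\dots,d_{r-1},\ d_r+1),\qquad\varepsilon_r\mapsto\varepsilon_r/(u-c).
\]
Here $\tilde m_k=m_k$ for $k\ge2$. At the end $m_2$ has grown by one and $m_3,\dots,m_r$ are unchanged.

\subsection{Proof of the theorem}

Begin with the matrix $(1_{n-1}\,|\,0)$, whose data are trivial, and with the Liouville form $-\sum p\,\dd q$. Attach $l_1,\dots,l_N$ by Proposition \ref{attach}. The fixed factors produced by Lemma \ref{step}(b) are those of \eqref{eps}. We arrive at the data of the matrix $X$ formed by the first $r=n-1$ rows of $T$.

Let $\varphi$ count the factors $u-c$ which Move I has put into $\varepsilon_r$ and Move II has not yet removed. Initially $\varphi=0$. While $r\ge2$, proceed as follows.
\begin{enumerate}
\item If $d_1>0$ and $\varphi=0$, apply Move I.
\item If $d_1>0$ and $\varphi>0$, apply Move II.
\item If $d_1=0$, delete the first row and the first column of $X$.
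\end{enumerate}

In case 3 we have $X_{11}=\varepsilon_1$, which divides all entries. The off-diagonal entries in the first row of $E$ and the first column of $F$ are then polynomials vanishing at infinity, hence zero. So $X=\diag(\varepsilon_1,X')$ with $X'\in\cX((d_2,\dots,d_r),(\varepsilon_2,\dots,\varepsilon_r))$. The data and $\theta$ are only renumbered. The first column of $X-zI^+$ forces the first entry of any left null vector to vanish, so $Z(X')=Z(X)$.

The conditions
\[
m_2\ge\dots\ge m_r,\qquad d_k\ge k-1\quad(k<r),\qquad d_r+\varphi\ge r-1
\]
hold initially, by \eqref{dk} and because all $m_k=N$. Each of the three operations preserves them, and they imply the requirements of the move prescribed in cases 1 and 2. Move I raises $d_1$ by one. It is followed by $r$ Moves II, unless $d_1$ reaches zero first. A full cycle thus lowers $d_1$ by $r-1\ge1$. The procedure therefore reaches $r=1$.

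At that point $X=\varepsilon\cdot(a,b)$ with $\deg a=\cN$, since all operations preserve $\sum d_k$. By \eqref{Z}, the set $Z(X)$ consists of the $\cN$ points
\[
a(u_i)=0,\qquad z_i=\varepsilon(u_i)\,b(u_i).
\]
As $Z$ has never changed, these are the separation points of the lattice. The shift $\dd\br{a}{\varepsilon}$ turns $\theta=\sum\log b(u_i)\,\dd u_i$ into $-\sum v_i\,\dd u_i$. There are finitely many steps and all are birational. Hence all the genericity conditions hold on one dense open set of $(q,p)$, for any fixed values of the $c_i$.

It remains to count the steps. Attaching the sites takes $O(\cN)$. At any later stage
\[
2d_k-d_{k-1}-d_{k+1}=m_k-m_{k+1}+\deg\chi_k\ge0\qquad(1<k<r),
\]
so $d_1\le2\cN/r$. Emptying level one takes at most $d_1/(r-1)+1$ Moves I, and $d_1$ more Moves II than Moves I. This is $O(\cN+r^2)$ steps, which is $O(\cN)$ by \eqref{dk}. Summing over $r$ gives $O(n\cN)$. \qed

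\medskip
For example, for one regular $gl(4)$ site the degrees run through
\[
(1,2,3)\xrightarrow{\rm I}(2,3,1)\xrightarrow{\rm II,\,II}(0,3,3)\to(3,3)\xrightarrow{\rm II}(2,4)\xrightarrow{\rm I,\,II,\,II}(1,5)\xrightarrow{\rm I,\,II,\,II}(0,6)\to(6).
\]

\subsection{Site by site form and the periodic $sl(2)$ lattice}

Suppose that \eqref{hyp} holds for each partial lattice $l_1\cdots l_j$, as it does when the first site is regular. Let $\mathcal A_j$ be the chain which attaches $l_j$. Let $\mathcal Z_j$ be the chain which lowers the rank for $l_1\cdots l_j$, with $\mathcal Z_0$ trivial. The map
\[
\mathcal B_j=(\mathcal Z_{j-1}\times\mathrm{id})\circ\mathcal A_j^{-1}\circ\mathcal Z_j^{-1}
\]
sends the separation variables of $j$ sites to those of $j-1$ sites together with the local variables of site $j$. Therefore
\begin{equation}
\cS^{-1}=\mathcal B_1\circ\mathcal B_2\circ\dots\circ\mathcal B_N ,
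\end{equation}
which is the factorization of [5, 6], now for any $n$.

For $n=2$ the untwisted lattice of [6] is also covered. Attaching the sites gives the data $(T_{11},T_{12})$. The variables of [6] are the zeros $u_1,\dots,u_{N-1}$ of $T_{12}$, the values $e^{-v_i}=T_{11}(u_i)$, the leading coefficient $v_N$ of $T_{12}$, and $u_N=-\sigma(T_{11})/v_N$. Apply one inverse Toda step,
\[
T_{11}=(u-P)a+tb,\qquad T_{12}=-a/t .
\]
The zeros of $a$ are $u_1,\dots,u_{N-1}$, and
\[
t=-1/v_N,\qquad w(u_i)=e^{-v_i}/t,\qquad P=-u_Nv_N-\sum_{i<N}u_i .
\]
It follows that
\[
\theta+P\,\dd\log t=-\sum_{i=1}^Nv_i\,\dd u_i+\dd\Big(u_Nv_N-\log t\sum_{i<N}u_i\Big).
\]
This supplies generating functions for that lattice with arbitrary inhomogeneities and spins.

\section{Discussion}

We have factorized the inverse separation map of the $gl(n)$ lattice into birational canonical steps, without enlarging the phase space. Apart from shifts of momenta and changes of variables within one Lax factor, every step is generated by the single function \eqref{W}. The higher rank enters this function only through the zeros of one neighbouring minor. The proof does not use the $r$-matrix, and it treats degenerate orbits and coinciding inhomogeneities directly.

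The theorem concerns generic points of the complex phase space. It does not cover twists without a cyclic vector, such as $K=1$ for $n\ge3$, or the short lattices of small orbits which violate \eqref{hyp}. The form of \eqref{W} suggests quantum kernels built from gamma functions, but we have not attempted the quantization.

\section{References}

\begin{enumerate}\small
\item E. K. Sklyanin, Separation of variables. New trends, {\it Prog. Theor. Phys. Suppl.} {\bf 118} (1995) 35.
\item E. K. Sklyanin, Separation of variables in the classical integrable $SL(3)$ magnetic chain, {\it Commun. Math. Phys.} {\bf 150} (1992) 181.
\item D. R. D. Scott, Classical functional Bethe ansatz for $SL(N)$: separation of variables for the magnetic chain, {\it J. Math. Phys.} {\bf 35} (1994) 5831.
\item M. I. Gekhtman, Separation of variables in the classical $SL(N)$ magnetic chain, {\it Commun. Math. Phys.} {\bf 167} (1995) 593.
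\item V. B. Kuznetsov, Inverse problem for $sl(2)$ lattices, arXiv:nlin/0207025.
\item S. Mukherjee, A. Ghose Choudhury and A. Roy Chowdhury, Separation of variables for a lattice integrable system and the inverse problem, arXiv:nlin/0502038.
\item J. C. Hurtubise and E. Markman, Surfaces and the Sklyanin bracket, arXiv:math/0107010.
\item T. George, A. Goncharov and R. Kenyon, The inverse spectral map for dimers, arXiv:2207.10146.
\item S. E. Derkachov and P. A. Valinevich, Separation of variables for the quantum $SL(3,\C)$ spin magnet: eigenfunctions of Sklyanin $B$-operator, arXiv:1807.00302.
\item P. Ryan and D. Volin, Separation of variables for rational $gl(n)$ spin chains in any compact representation, via fusion, embedding morphism and B\"acklund flow, arXiv:2002.12341.
\item A. Gerasimov, S. Kharchev, D. Lebedev and S. Oblezin, On a class of representations of the Yangian and moduli space of monopoles, arXiv:math/0409031.
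\item A. Braverman, M. Finkelberg and H. Nakajima, Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian, {\it Adv. Theor. Math. Phys.} {\bf 23} (2019) 75.
\item M. Finkelberg, J. Kamnitzer, K. Pham, L. Rybnikov and A. Weekes, Comultiplication for shifted Yangians and quantum open Toda lattice, arXiv:1608.03331.
\item J. Kamnitzer, K. Pham and A. Weekes, Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians, arXiv:2009.11791.
\item E. K. Sklyanin, Canonicity of B\"acklund transformation: $r$-matrix approach. II, arXiv:solv-int/9903017.
\end{enumerate}

\end{document}
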